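\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\op}{o_{\Prob}}
\newcommand{\Op}{O_{\Prob}}
\newcommand{\CC}{\mathbb{C}_n}
\newcommand{\GG}{\mathbb{G}_n}

\begin{document}

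\title[The Heffernan--Tawn estimator]{Weak convergence of the Heffernan--Tawn estimator for conditional extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The model of Heffernan and Tawn describes a random vector given that one of its components is large. It is fitted by maximizing a Gaussian pseudo likelihood over the $k$ most extreme of $n$ observations, after the margins have been estimated. We derive the large-sample theory of this procedure. Under a von Mises type condition, the estimated scale exponent and the resulting extrapolations are consistent if and only if $k/(\log n)^2\to\infty$. The four parameter estimates are asymptotically normal, with non-standard rates and a singular limit. The effect of estimating the margins by ranks is obtained in closed form, and a lower bound shows that the rates for the two dependence parameters are inherent in the model. Without the von Mises condition, no choice of $k$ guarantees consistency, but a combination of two thresholds does.
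\end{abstract}

\maketitle

\section{Introduction}

The assessment of flood, heat or air pollution risk often requires the distribution of one variable given that another one is extreme. Models based on multivariate regular variation are informative only if the largest values of the variables tend to occur together. The conditional approach of Heffernan and Tawn \cite{HT04} is free of this restriction, and it has become a standard tool of multivariate and spatial extreme value analysis \cite{KPT13,WT22}.

The probabilistic side of the approach has been studied in depth; see \cite{HR07,RZ14} for the limit theory and \cite{LTD21} for rates of convergence in examples. On the statistical side, limit theorems exist for nonparametric estimators of the norming functions and of the limit law \cite{FS12}, for diagnostic statistics \cite{DR11}, and for an estimator of a conditional scaling exponent \cite{BKS20}. These results do not concern the pseudo maximum likelihood estimator proposed in \cite{HT04}, which is the one in common use. Its consistency was already questioned in the discussion of that paper (see the contribution of Peng and Qi). To the best of our knowledge, it has remained open when the estimator is consistent and what its limit distribution is, even for known margins. The present paper answers both questions.

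We now define the estimator, using Laplace margins as in \cite{KPT13}. Let $(X_i^\circ,Y_i^\circ)$, $i=1,\dots,n$, be independent and identically distributed with continuous marginal distribution functions $F_1,F_2$. Let $H$ be the standard Laplace distribution function, with density $h(x)=e^{-|x|}/2=\min\{H(x),1-H(x)\}$. Put $X_i=H^{-1}(F_1(X_i^\circ))$ and $Y_i=H^{-1}(F_2(Y_i^\circ))$, and write $(X,Y)$ for a generic pair. The model postulates constants $\alpha,\beta$ such that the law of
\[
Z=(Y-\alpha X)/X^\beta
\]
given $X=x$ converges to a non-degenerate law $G$ as $x\to\infty$. Asymptotic dependence corresponds to $(\alpha,\beta)=(1,0)$.

Since $F_1$ and $F_2$ are unknown, the pairs $(X_i,Y_i)$ are replaced by pseudo-observations
\[
\hat X_i=H^{-1}\Big(\frac{\operatorname{rank}(X_i^\circ)}{n+1}\Big),\qquad
\hat Y_i=H^{-1}\Big(\frac{\operatorname{rank}(Y_i^\circ)}{n+1}\Big).
\]
Let $J$ be the set of indices of the $k$ largest $X_i^\circ$. The corresponding threshold is
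\[
u=u_n=\log\{n/(2k)\},\qquad\text{so that}\quad \Prob(X>u)=k/n .
\]
Treating $G$ as if it were normal leads to the criterion
\begin{equation}\label{eq:crit}
\ell(a,b,m,s;x,y)=-\log(sx^b)-\frac{(y-ax-mx^b)^2}{2s^2x^{2b}} .
\end{equation}
The Heffernan--Tawn estimator $(\hat\alpha,\hat\beta,\hat\mu,\hat\sigma)$ maximizes $\sum_{i\in J}\ell(a,b,m,s;\hat X_i,\hat Y_i)$ over $\R\times B\times\R\times(0,\infty)$, where $B\subset(-\infty,1)$ is a compact interval. Its unobservable counterpart, based on the pairs $(X_i,Y_i)$ with $X_i>u$, will be called the oracle.

There are two obstacles to an asymptotic analysis. First, the excesses $X_i-u$ are of order one while $u\to\infty$. The regressors $x$ and $x^b$ therefore become collinear, and the information matrix degenerates; a related effect is known from regression on slowly varying trends \cite{Phi07}. Second, the ranks make all summands dependent. They enter through unbounded functions, and their errors are of order one at the most extreme observations.

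For the second obstacle we use the method by which Berghaus and B\"ucher \cite{BB18} analyzed a rank-based pseudo likelihood estimator of the extremal index; see \cite{BJ20,CPR25} for later work on that problem. They write the difference between estimator and oracle as an integral of the tail empirical process with respect to the empirical law of the extremes. They then truncate the integral, pass to the limit, and bound the truncation error uniformly in $n$. The same plan works here. However, the integrand now carries a singular weight, and the second margin may be evaluated anywhere on the real line. We bound the truncation error by the Poincar\'e inequality for the Laplace law, which makes smoothness assumptions on the copula unnecessary. Outside of extreme value theory, linearizations of this kind go back to \cite{CS58} and, for pseudo likelihoods, to \cite{GGR95}.

Section~\ref{sec:pre} contains the assumptions and a reparametrization. The main results are stated in Section~\ref{sec:main}. Standard errors are the subject of Section~\ref{sec:var}. Section~\ref{sec:bias} deals with the bias and contains the counterexample to consistency. Two copula families are worked out in Section~\ref{sec:ex}. The auxiliary lemmas are collected in Section~\ref{sec:aux} and proved in Appendix~\ref{app:A}, and Appendix~\ref{app:B} contains the remaining proofs.

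\section{Mathematical preliminaries}\label{sec:pre}

Replacing $Y$ by $-Y$ changes the signs of $\alpha$, $Z$, $\hat\alpha$ and $\hat\mu$, so we may assume that $\alpha\ge0$. For $x>0$, let $G_x$ be a version of the law of $Z$ given $X=x$, and let $m_j(x)=\int z^j\,G_x(\mathrm dz)$. With $V$ a standard exponential variable, define
\[
\omega(u)=\{\Var m_1(u+V)\}^{1/2}+\{\Var m_2(u+V)\}^{1/2}.
\]

\begin{condition}\label{cond}~
\begin{enumerate}[(i)]
\item \textbf{Conditional limit.} We have $\alpha\in[0,1]$, $\beta\in[0,1)$ and $G_x\dto G$ as $x\to\infty$. The law $G$ is not concentrated on one or two points.
\item \textbf{Moments.} For some $\delta>0$, $\limsup_{x\to\infty}\int|z|^{4+\delta}\,G_x(\mathrm dz)<\infty$.
\item \textbf{Threshold and parameter space.} We have $k=k_n\to\infty$ and $k/n\to0$, and $\beta$ is an interior point of $B$.
\item \textbf{Bias.} We have $u\,\omega(u)\to0$.
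\end{enumerate}
\end{condition}

Part (i) is the assumption of \cite{HT04}. Part (ii) asks for slightly more than a finite variance of the Gaussian score. Part (iv) holds under the von Mises type condition $x\,m_j'(x)\to0$ for $j=1,2$, and also if $m_1(x)$ and $m_2(x)$ converge at rate $o(1/x)$. Several results below do not use (iv). Since $u\le\log n$, and $u\ge(\log n)/3$ if $k\le\sqrt n$ and $n$ is large,
\begin{equation}\label{eq:ku}
k/u^2\to\infty\quad\Longleftrightarrow\quad k/(\log n)^2\to\infty .
\end{equation}

Let $\mu$ and $\sigma^2$ be the mean and variance of $G$, and put $\eps(z)=(z-\mu)/\sigma$. The maximizer of $\Exp[\ell(a,b,m,s;X,Y)\mid X>u]$ is denoted by $(\alpha_n,\beta_n,\mu_n,\sigma_n)$. Set
\[
V_i=X_i-u,\quad Z_i=\frac{Y_i-\alpha X_i}{X_i^\beta},\qquad
\hat V_i=\hat X_i-u,\quad \hat Z_i=\frac{\hat Y_i-\alpha\hat X_i}{\hat X_i^\beta}.
\]
Three laws for a pair $(v,z)$ will be used:
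\[
\hat P_n=\frac1k\sum_{i\in J}\delta_{(\hat V_i,\hat Z_i)},\qquad
P_n=e^{-v}\mathrm dv\,G_{u+v}(\mathrm dz),\qquad P=e^{-v}\mathrm dv\,G(\mathrm dz),
\]
where $v>0$ in the last two. Thus $P_n$ is the law of $(X-u,Z)$ given $X>u$. We write $\Pi\varphi$ for $\int\varphi\diff\Pi$. The relevant scores turn out to be
\[
\varphi_1(v,z)=(v-1)\eps(z),\qquad \varphi_2(v,z)=(v-1)\{\eps(z)^2-1\}/2 .
\]

The degeneracy of the information is removed by passing to parameters $(p,q,r,t)$, defined by the one-to-one relations
\begin{equation}\label{eq:repar}
b=\beta+ut,\qquad a=\alpha+\frac{u^\beta q}{1-b},\qquad s=ru^{\beta-b},\qquad \frac ms=\frac{p-(a-\alpha)u^{1-\beta}}{r}.
\end{equation}
Here $t$ ranges over $T_n=(B-\beta)/u$. Define
\[
\lambda(v)=u\log\Big(1+\frac vu\Big),\qquad f_t(v)=e^{-t\lambda(v)},\qquad
g_t(v)=\frac{u}{1-b}\Big\{\Big(1+\frac vu\Big)^{1-b}-1\Big\}.
\]
For $x=u+v$ and $y=\alpha x+x^\beta z$, the criterion \eqref{eq:crit} equals
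\[
-\beta\log x-\log r-t\lambda(v)-\{f_t(v)z-p-qg_t(v)\}^2/(2r^2).
\]
For fixed $t$, maximizing its integral with respect to a law $\Pi$ is a least squares problem, with solution
\begin{gather*}
q(t)=\frac{\Cov_\Pi(f_tz,g_t)}{\Var_\Pi(g_t)},\qquad p(t)=\Pi(f_tz)-q(t)\,\Pi g_t,\\
r(t)^2=\Var_\Pi(f_tz)-q(t)^2\Var_\Pi(g_t).
\end{gather*}
It remains to minimize the profile $\Lambda(t)=\log r(t)+t\,\Pi\lambda$ over $T_n$. For $\Pi=\hat P_n$ we denote these functions by $\hat p,\hat q,\hat r,\hat\Lambda$ and the minimizer by $\hat t$. For $\Pi=P_n$ we write $p_n,q_n,r_n,\Lambda_n$ and $t_n$.

\section{Main results}\label{sec:main}

We begin with a characterization of consistency.

\begin{theorem}\label{thm:cons}
Suppose that Condition~\ref{cond}(i)--(iii) holds. Then $(\alpha_n,\beta_n,\mu_n,\sigma_n)$ exists and is unique for large $n$, and the same is true of the estimator with probability tending to one. Moreover,
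\[
\hat\beta\pto\beta\quad\Longleftrightarrow\quad \beta_n\to\beta\ \text{ and }\ k/(\log n)^2\to\infty .
\]
Finally, $\beta_n-\beta=O(u\,\omega(u))$ and $\alpha_n-\alpha=O(u^\beta\omega(u))$. In particular, $\beta_n\to\beta$ under Condition~\ref{cond}(iv).
\end{theorem}

To describe the limit law, let $Z_*,Z_*'$ be independent with law $G$. Put $\eps=\eps(Z_*)$, $\eps'=\eps(Z_*')$ and
\begin{gather*}
\Sigma^\circ=\begin{pmatrix}1&\Exp[\eps^3]/2\\ \Exp[\eps^3]/2&(\Exp[\eps^4]-1)/4\end{pmatrix},\\
Q_1=e^{Z_*\wedge Z_*'}\{1+(Z_*-Z_*')_+\},\qquad Q_2=e^{Z_*\wedge Z_*'}\{2+|Z_*-Z_*'|\}.
\end{gather*}

\begin{theorem}\label{thm:main}
Suppose that Condition~\ref{cond} holds and that $k/(\log n)^2\to\infty$. Then
\[
\sqrt k\,\Big(\frac{\hat\alpha-\alpha_n}{u^\beta},\ \frac{\hat\beta-\beta_n}{u},\ \frac{\hat\mu/\hat\sigma-\mu_n/\sigma_n}{u},\ \frac{\log(\hat\sigma/\sigma_n)}{u\log u}\Big)
\dto\Big(D,\ S_2,\ -\frac D\sigma,\ -S_2\Big),
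\]
where $D=(\sigma S_1-\mu S_2)/(1-\beta)$ and $(S_1,S_2)\sim\mathcal N_2(0,\Sigma)$. We have $\Sigma_{22}>0$, and $\Sigma$ is given as follows.
\begin{enumerate}[(a)]
\item If $\beta>0$, then $\Sigma=\Sigma^\circ$.
\item If $\beta=0$ and $\alpha<1$, then $\Sigma=\Sigma^\circ+\operatorname{diag}(2\alpha^2/\sigma^2,0)$.
\item If $\beta=0$ and $\alpha=1$, then
\begin{align*}
\Sigma_{11}&=1-2\sigma^{-1}\Exp[\eps Q_1]+\sigma^{-2}(2-\Exp[Q_2]),\\
\Sigma_{12}&=\Sigma^\circ_{12}-\sigma^{-1}\Exp[\{\eps\eps'+(\eps^2-1)/2\}Q_1],\\
\Sigma_{22}&=\Sigma^\circ_{22}-\sigma^{-1}\Exp[(\eps^2-1)\eps'Q_1]+\sigma^{-2}\Exp[\eps\eps'Q_2].
\end{align*}
\end{enumerate}
If $\sqrt k\,\omega(u)\to0$, then $(\alpha_n,\beta_n)$ may be replaced by $(\alpha,\beta)$.
\end{theorem}

For the oracle, the same proof applies with the ordinary central limit theorem in place of Lemma~\ref{lem:mom}, and it gives $\Sigma=\Sigma^\circ$ in all cases. The additional terms in (b) and (c) are therefore the effect of the ranks. This effect can have either sign.

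\begin{example}
In case (c), let $G=\mathcal N(-\sigma^2/2,\sigma^2)$, which is the limit law in the H\"usler--Reiss model, and let $\sigma\to0$. We have $Q_1=1+Z_*+O(\sigma^2)$ and $Q_2=2e^{(Z_*+Z_*')/2}-(Z_*-Z_*')^2/4+O(\sigma^3)$ in $L_2$. Hence $(\Sigma_{11},\Sigma_{22})\to(0,3/2)$, whereas $(\Sigma_{11}^\circ,\Sigma_{22}^\circ)=(1,1/2)$.
\end{example}

The model is fitted in order to extrapolate. Following \cite{HT04}, let $\hat G$ be the empirical distribution function of the residuals $\hat z_i=(\hat Y_i-\hat\alpha\hat X_i)/\hat X_i^{\hat\beta}$, $i\in J$, and estimate $\Prob(Y\le y\mid X=x)$ by $\hat G\{(y-\hat\alpha x)/x^{\hat\beta}\}$.

\begin{theorem}\label{thm:pred}
Suppose that Condition~\ref{cond} holds and that $G$ is continuous. Let $c>1$. Then
\[
\sup_{u\le x\le cu}\ \sup_{y\in\R}\ \Big|\hat G\Big(\frac{y-\hat\alpha x}{x^{\hat\beta}}\Big)-\Prob(Y\le y\mid X=x)\Big|\pto0
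\]
if and only if $k/(\log n)^2\to\infty$.
\end{theorem}

The level $cu$ is exceeded with probability of order $(k/n)^c$, which may be far below $1/n$. If $u^2\ll k=O(u^2\log^2u)$, then the extrapolation is consistent, although by Theorem~\ref{thm:main} the estimator $\hat\sigma$ is not.

In \cite{HT04}, the upper tail of each margin is estimated parametrically. This variant is covered as well when $\beta>0$. For the $k$ largest observations $w$ of a margin $F$, replace $\operatorname{rank}(w)/(n+1)$ by
\begin{equation}\label{eq:gpd}
1-\frac{k+1}{n+1}\Big(1+\hat\xi\,\frac{w-\hat l}{\hat\varsigma}\Big)^{-1/\hat\xi},
\end{equation}
where $\hat l$ is the $(k+1)$st largest observation and $\hat\xi,\hat\varsigma$ are computed from that margin alone. Put $D_\xi(v)=\int_0^ve^{\xi w}\diff w$. Assume that there are $\xi>-1/2$, $\varsigma_n>0$ and $l_n\in\R$ such that, for each $\eta>0$ and uniformly in $v\ge-1$,
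\begin{equation}\label{eq:gpdcond}
\begin{gathered}
\{F^{\leftarrow}(H(u+v))-l_n\}/\varsigma_n=D_\xi(v)+O(k^{-1/2}e^{(\xi_++\eta)v}),\\
\big(\hat\xi-\xi,\ \hat\varsigma/\varsigma_n-1,\ (\hat l-l_n)/\varsigma_n\big)=\Op(k^{-1/2}).
\end{gathered}
\end{equation}
This is the usual situation for maximum likelihood under a second order condition with finite asymptotic bias \cite[Sections 2.3, 2.4 and 3.4]{dHF06}.

\begin{theorem}\label{thm:gpd}
Let $\beta>0$ and let both margins satisfy \eqref{eq:gpdcond}. Then Theorems~\ref{thm:cons}, \ref{thm:main} and~\ref{thm:pred} remain true for the pseudo-observations based on \eqref{eq:gpd}.
\end{theorem}

The logarithmic factors in the rates for $\alpha$ and $\beta$ cannot be avoided by any method that relies on the model only above $u$. Let $\mathcal P_n$ be the class of laws with Laplace margins such that, for some $(a,b)\in(-1,1)\times[0,1)$ and given $X>u$, the variable $(Y-aX)/X^b$ is bounded, non-degenerate and independent of $X$. The pair $(a,b)$ is determined by the law.

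\begin{proposition}\label{prop:low}
Let $k\to\infty$, $k/n\to0$ and $\beta\in[0,1)$, and put $\tau_n=\min(k^{-1/2},u^{-1})$. There exists $c>0$ such that, for large $n$ and all estimators $\check a,\check b$ based on $(X_i,Y_i)_{i\le n}$,
\[
\sup_{\mathcal P_n}\Prob(|\check b-b|\ge cu\tau_n)\ge\tfrac14,\qquad
\sup_{\mathcal P_n:\,b=\beta}\Prob(|\check a-a|\ge cu^\beta\tau_n)\ge\tfrac14 .
\]
\end{proposition}

\begin{remark}[Scope]
We do not impose the constraint $|a|\le1$. In the setting of Theorem~\ref{thm:main} with $\alpha<1$, it is inactive with probability tending to one. For $\alpha=1$, our results concern the unconstrained estimator. We do not treat serially dependent data, negative values of $\beta$, the additional constraints of \cite{KPT13}, or the margins \eqref{eq:gpd} when $\beta=0$.
\end{remark}

\begin{remark}[Outline of the proof]
By Section~\ref{sec:pre}, the profile and its derivatives are smooth functions of finitely many moments of $\hat P_n$. A Taylor expansion splits each moment into an oracle part and rank terms of the form
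\[
k^{-1/2}\sum_{i\in J}c_n(V_i,Z_i)(\hat W_i-W_i),\qquad W\in\{X,Y\}.
\]
Let $e_n(x)=k^{-1/2}\sum_{j=1}^n\{\ind(1-H(W_j)<kx/n)-kx/n\}$ be the tail empirical process. In the upper tail, $\sqrt k(\hat W_i-W_i)$ is close to $-e_n(x_i)/x_i$, where $x_i=e^{u-W_i}$. As in \cite{BB18}, each rank term is thus essentially an integral of $e_n$ with respect to an empirical measure built from the same data. Lemma~\ref{lem:effect} shows that this measure may be replaced by its limit. The weight $c_n$ of the second margin contains the factor $x^{-\beta}$, and for $\alpha<1$ that margin is evaluated where observations are plentiful. This is the origin of the three cases in Theorem~\ref{thm:main}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Lemma~\ref{lem:prof}(a), $\Lambda_n''\to2$ and $\hat\Lambda''\pto2$ uniformly on $T_n$. Both profiles are therefore eventually strictly convex, which gives existence and uniqueness. By the mean value theorem, $\hat\beta$ and $\beta_n$ are the projections onto $B$ of
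\begin{equation}\label{eq:proj}
\beta-\frac{u\hat\Lambda'(0)}{2+\op(1)}\qquad\text{and}\qquad \beta-\frac{u\Lambda_n'(0)}{2+o(1)},
\end{equation}
respectively. Since $\beta$ is an interior point, $\hat\beta\pto\beta$ if and only if $u\hat\Lambda'(0)\pto0$, and $\beta_n\to\beta$ if and only if $u\Lambda_n'(0)\to0$. Lemma~\ref{lem:prof}(b) gives
\[
u\hat\Lambda'(0)=u\Lambda_n'(0)-2uk^{-1/2}\{S_{n2}+\op(1)\},
\]
and $S_{n2}$ has a non-degenerate normal limit by Lemma~\ref{lem:clt}. Hence the left-hand side tends to zero in probability if and only if $uk^{-1/2}\to0$ and $u\Lambda_n'(0)\to0$. The equivalence now follows from \eqref{eq:ku}.

By \eqref{eq:proj} and Lemma~\ref{lem:prof}(c), $t_n=O(\omega(u))$. Consequently $q_n(t_n)=q_n(0)+O(|t_n|)=O(\omega(u))$, and \eqref{eq:repar} yields the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cons}, both $\beta_n$ and $\hat\beta$ converge to $\beta$. Thus $\Lambda_n'(t_n)=0=\hat\Lambda'(\hat t)$ with probability tending to one. Parts (a) and (b) of Lemma~\ref{lem:prof} give
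\[
0=\hat\Lambda'(t_n)+\{2+\op(1)\}(\hat t-t_n),\qquad \sqrt k\,\hat\Lambda'(t_n)=-2S_{n2}+\op(1).
\]
It follows that
\[
\sqrt k(\hat t-t_n)=S_{n2}+\op(1),\qquad \sqrt k\{\hat q(\hat t)-q_n(t_n)\}=\sigma S_{n1}-\mu S_{n2}+\op(1),
\]
and that $\hat p(\hat t)-p_n(t_n)$ and $\hat r(\hat t)-r_n(t_n)$ are $\Op(k^{-1/2})$. By \eqref{eq:repar}, $\hat\beta-\beta_n=u(\hat t-t_n)$ and
\[
\frac{\hat\alpha-\alpha_n}{u^\beta}=\frac{\hat q(\hat t)-q_n(t_n)}{1-\hat\beta}+\frac{u\,q_n(t_n)\,(\hat t-t_n)}{(1-\hat\beta)(1-\beta_n)} .
\]
The last term is $\op(k^{-1/2})$, because $u\,q_n(t_n)=O(u\,\omega(u))\to0$. Since $(\alpha_n-\alpha)u^{1-\beta}\to0$, the remaining relations in \eqref{eq:repar} give
\begin{align*}
\hat\mu/\hat\sigma-\mu_n/\sigma_n&=-(\hat\alpha-\alpha_n)u^{1-\beta}/\hat r(\hat t)+\Op(k^{-1/2}),\\
\log(\hat\sigma/\sigma_n)&=-(\hat\beta-\beta_n)\log u+\Op(k^{-1/2}).
\end{align*}
The weak convergence follows from $\hat r(\hat t)\pto\sigma$ and Lemma~\ref{lem:clt}. The final statement follows from the bounds in Theorem~\ref{thm:cons}.
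\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pred}]
The estimated law of $Z$ given $X=x$ is the empirical law of the values $(\hat\alpha x+x^{\hat\beta}\hat z_i-\alpha x)/x^\beta$, $i\in J$. With $\zeta_i$ as in Lemma~\ref{lem:res}, these values equal
\[
(x/u)^{\hat\beta-\beta}\,\zeta_i+(\hat\alpha-\alpha)u^{1-\beta}\big\{(x/u)^{1-\beta}-(x/u)^{\hat\beta-\beta}\big\}.
\]
The empirical law of the $\zeta_i$ converges to $G$ in probability, and $G_x\dto G$. As $G$ is continuous, both convergences hold in the Kolmogorov distance.

If $k/(\log n)^2\to\infty$, then $\hat\beta\pto\beta$ and $(\hat\alpha-\alpha)u^{1-\beta}\pto0$ by Theorems~\ref{thm:cons} and~\ref{thm:main}. The affine map in the display then tends to the identity, uniformly in $x\in[u,cu]$, which proves consistency. Conversely, suppose that consistency holds at $x=cu$. The convergence of types theorem, applied along almost surely convergent subsequences, gives $c^{\hat\beta-\beta}\pto1$. Theorem~\ref{thm:cons} then implies $k/(\log n)^2\to\infty$.
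\end{proof}

\section{Variance estimation}\label{sec:var}

Standard errors derived from the Gaussian likelihood correspond to $\Sigma=\operatorname{diag}(1,1/2)$. They are in general incorrect even if the ranks have no effect. In that case, a correction is available from the standardized residuals $\hat\eps_i=(\hat z_i-\hat\mu)/\hat\sigma$. Define
\[
\hat\tau_\alpha^2=\frac{\hat\sigma^2u^{2\hat\beta}}{(1-\hat\beta)^2k^2}\sum_{i\in J}\Big\{\hat\eps_i-\frac{\hat\mu}{2\hat\sigma}(\hat\eps_i^2-1)\Big\}^2,\qquad
\hat\tau_\beta^2=\frac{u^2}{4k^2}\sum_{i\in J}(\hat\eps_i^2-1)^2 .
\]

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, let $\beta>0$ or $\alpha=0$. Then $(\hat\alpha-\alpha_n)/\hat\tau_\alpha$ and $(\hat\beta-\beta_n)/\hat\tau_\beta$ are asymptotically standard normal.
\end{proposition}

\begin{proof}
We have $\hat\eps_i=\{\zeta_i-\hat p(\hat t)\}/\hat r(\hat t)$. By Lemmas~\ref{lem:prof}(a) and~\ref{lem:res}, the first four empirical moments of the $\hat\eps_i$ converge to those of $\eps$. By \eqref{eq:repar}, $\hat\sigma u^{\hat\beta-\beta}\pto\sigma$ and $\hat\mu/\hat\sigma\pto\mu/\sigma$. Hence $ku^{-2\beta}\hat\tau_\alpha^2\pto\Var D$ and $ku^{-2}\hat\tau_\beta^2\pto\Var S_2$. Both limits are variances of non-constant polynomials in $\eps$ of degree at most two, so they are positive by Condition~\ref{cond}(i).
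\end{proof}

\section{Bias and inconsistency}\label{sec:bias}

Under Condition~\ref{cond}, relations \eqref{eq:repar} and \eqref{eq:proj} together with Lemma~\ref{lem:prof}(a),(c) give
\begin{equation}\label{eq:bias}
\frac{\alpha_n-\alpha}{u^\beta}=\frac{\sigma P_n\varphi_1-\mu P_n\varphi_2}{1-\beta}+o(\omega(u)),\qquad
\frac{\beta_n-\beta}{u}=P_n\varphi_2+o(\omega(u)).
\end{equation}
The bias is thus governed by the slopes of $m_1$ and $m_2$ near the threshold. Convergence of $G_x$ does not control these slopes sufficiently well.

\begin{proposition}
There are two laws with Laplace margins which satisfy Condition~\ref{cond}(i),(ii) with $(\alpha,\beta)=(0,1/2)$ and have the following property. For every sequence $k$ and interval $B$ as in Condition~\ref{cond}(iii), both $\hat\alpha$ and $\hat\beta$ are inconsistent under at least one of the two laws.
\end{proposition}

\begin{proof}
For $\vartheta\in\{0,\pi/2\}$, let $\gamma(x)=\sin(x+\vartheta)/\log x$. Given $X=x>9$, let $Y=\sqrt x\,\{1+\gamma(x)\}Z_*$, with $Z_*$ uniform on $[0,1]$. The conditional density of $Y$ is at most one and vanishes outside $[0,2\sqrt x]$. The event $\{X>9\}$ therefore contributes at most $\frac12\exp\{-\max(9,y^2/4)\}\le h(y)$ to the density of $Y$ at $y$. On $\{X\le9\}$, draw $Y$ from the normalized remainder of $h$. Then $Y$ is standard Laplace, and (i) and (ii) hold with $G$ uniform.

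We have $\omega(u)=O(1/\log u)$. From $\Exp[(V-1)e^{\mathrm iV}]=-1/2$ we obtain
\[
\gamma_n:=\Exp[(V-1)\gamma(u+V)]=-\frac{\sin(u+\vartheta)+o(1)}{2\log u}.
\]
Furthermore, $\sigma P_n\varphi_1=\gamma_n/2$ and $P_n\varphi_2=\gamma_n+O(\log^{-2}u)$. For at least one value of $\vartheta$, we have $|\sin(u_n+\vartheta)|\ge1/2$ along a subsequence. By Lemma~\ref{lem:prof}(c), $|q_n(0)|$ and $|\Lambda_n'(0)|$ then exceed a positive multiple of $1/\log u$. Hence $\beta_n\not\to\beta$ by \eqref{eq:proj}, and $\hat\beta$ is inconsistent by Theorem~\ref{thm:cons}. Finally,
\[
\hat q(\hat t)=q_n(0)+\sigma k^{-1/2}\{S_{n1}+\op(1)\}+\Op(1/u).
\]
The first two terms have the same sign with probability tending to $1/2$. On this event, $|\hat\alpha|=u^{1/2}|\hat q(\hat t)|/(1-\hat\beta)$ diverges in probability along the subsequence.
\end{proof}

The fitted mean and standard deviation \emph{at} the threshold are not affected by this problem, which suggests a remedy. Repeat the fit with $k'=\lceil\sqrt{nk}\rceil$ in place of $k$, and mark the resulting quantities by a prime.

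\begin{proposition}
Under Condition~\ref{cond}(i)--(iii),
\[
\hat\alpha+\hat\mu u^{\hat\beta-1}\pto\alpha,\qquad
\frac{\log(\hat\sigma u^{\hat\beta})-\log\{\hat\sigma'(u')^{\hat\beta'}\}}{\log(u/u')}\pto\beta .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:repar}, the first statistic equals $\alpha+\hat p(\hat t)u^{\beta-1}$, and $\hat\sigma u^{\hat\beta}=\hat r(\hat t)u^\beta$. Apply Lemma~\ref{lem:prof}(a) to $k$ and to $k'$, and note that $u/u'\to2$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Gaussian copula}
Let the correlation be $\rho\in(0,1)$, let $\tau=(1-\rho^2)^{1/2}$, and let $T=H^{-1}\circ\Phi$, where $\Phi$ is the standard normal distribution function. As $w\to\infty$, Mills' ratio gives $T(w)=w^2/2+R(w)$ with $R(w)=\log w+O(1)$ and $R'(w)=O(1/w)$. Given $X=x=T(w)$, we have $Y=T(\rho w+\tau N)$ with $N$ standard normal. Take $(\alpha,\beta)=(\rho^2,1/2)$. If $\tau|N|\le\rho w/2$, then
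\[
Z=\Big\{\frac12+\frac{R(w)}{w^2}\Big\}^{-1/2}\Big\{\rho\tau N+\frac{\tau^2N^2/2+R(\rho w+\tau N)-\rho^2R(w)}{w}\Big\}.
\]
Otherwise $w$, $Z$ and $\partial_wZ$ are bounded by a polynomial in $|N|$. Hence $Z\to\sqrt2\rho\tau N$, and in both cases, for some constant $C$,
\[
|Z|\le C(1+|N|)^C,\qquad \big|\partial_wZ+\sqrt2\,\tau^2w^{-2}\log w\big|\le C(1+|N|)^Cw^{-2}.
\]
Since $\mathrm dx/\mathrm dw\sim w\sim\sqrt{2x}$, we obtain $m_1'(x)\sim-\tau^2x^{-3/2}(\log x)/4$ and $m_2'(x)=O(x^{-3/2}\log x)$. Thus parts (i), (ii) and (iv) of Condition~\ref{cond} hold, with $G=\mathcal N(0,2\rho^2\tau^2)$ and $\omega(u)=O(u^{-3/2}\log u)$. If $u^2\ll k\ll u^3/\log^2u$, Theorem~\ref{thm:main} gives
\[
\sqrt k\,\Big(\frac{\hat\alpha-\rho^2}{\sqrt u},\ \frac{\hat\beta-1/2}{u}\Big)\dto\mathcal N_2\big(0,\operatorname{diag}(8\rho^2\tau^2,1/2)\big).
\]
The upper restriction on $k$ is sharp, because \eqref{eq:bias} yields $\alpha_n-\rho^2\sim2u^{1/2}m_1'(u)\sim-\tau^2(\log u)/(2u)$. For $k=\lfloor n^\kappa\rfloor$ with $\kappa\in(0,1)$, the bias dominates and
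\[
\frac{\log n}{\log\log n}\,(\hat\alpha-\rho^2)\pto-\frac{1-\rho^2}{2(1-\kappa)} .
\]

\subsection{The survival Clayton copula}
For a parameter $\vartheta>0$, this model can be written as
\[
\{1-H(Y)\}^{-\vartheta}=1+\{1-H(X)\}^{-\vartheta}e^{\vartheta Z_*},
\]
where $Z_*$ is independent of $X$ and $\Prob(Z_*>z)=(1+e^{\vartheta z})^{-1-1/\vartheta}$. Take $(\alpha,\beta)=(1,0)$ and condition on $X=x>0$. If $Z_*>-x/2$, then $0\le Z-Z_*\le\vartheta^{-1}e^{-\vartheta x/2}$. The complementary event has probability $O(e^{-\vartheta x/2})$, and on it $|Z|\le C(1+x+|Z_*|)$. Hence $Z-Z_*\to0$ in $L_5$ at an exponential rate in $x$, and $\omega(u)=O((k/n)^c)$ for some $c>0$. Theorem~\ref{thm:main}(c) therefore applies with centring $(1,0)$ whenever $(\log n)^2\ll k\le n^\kappa$, for a sufficiently small $\kappa>0$.

\section{Auxiliary lemmas}\label{sec:aux}

Condition~\ref{cond}(i)--(iii) is in force from now on, and $C$ denotes a constant that may vary. The letter $W$ stands for either $X$ or $Y$. Let $R_i$ be the rank of $W_i$, and put
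\[
d_i=\min(R_i,n+1-R_i),\qquad \psi(w,w')=\frac{\ind(w'\le w)-H(w)}{h(w)} .
\]
For a function $\phi$ of one observation, let $\CC[\phi(X,Y)]=k^{-1/2}\sum_{j=1}^n\{\phi(X_j,Y_j)-\Exp\phi(X,Y)\}$.

\begin{lemma}[Errors of the pseudo-observations]\label{lem:rank}
For each $\eta\in(0,1/2)$, uniformly in $i\le n$,
\begin{align}
|\hat W_i-W_i|&\le\Op(1)\min\big\{d_i^{-1/2+\eta},\ k^{-1/2}(1+k/d_i)^{1/2+\eta}\big\},\label{eq:r1}\\
\hat W_i-W_i&=\frac1{n+1}\sum_{j\ne i}\psi(W_i,W_j)+\Op(1)\,d_i^{-1+2\eta}.\label{eq:r2}
\end{align}
\end{lemma}

\begin{lemma}[Effect of the ranks]\label{lem:effect}
Let $c_n$ be measurable functions on $[-1,\infty)\times\R$ which satisfy $|c_n(v,z)|\le C(2+v)^C(1+z^2)$ and converge locally uniformly to a continuous function $c$. Let
\[
L_n=k^{-1/2}\sum_{i\in J}c_n(V_i,Z_i)(\hat W_i-W_i).
\]
\begin{enumerate}[(a)]
\item Suppose that $W=X$ and put $\iota=0$, or that $W=Y$ and $(\alpha,\beta)=(1,0)$ and put $\iota=1$. Then $K(y)=P\{c(v,z)e^{v+\iota z}\ind(v+\iota z<y)\}$ is continuous, belongs to $L_1\cap L_2(\R,e^{-y}\mathrm dy)$, and
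$L_n=-\CC[K(W-u)]+\op(1)$.
\item If $c=0$, or if $W=Y$, $\beta=0$ and $\alpha<1$, then $L_n=\op(1)$.
\end{enumerate}
\end{lemma}

Call a sequence $\phi_n(v,z)=\sum_{j=0}^2w_{nj}(v)z^j$ \emph{admissible with limit} $\phi(v,z)=\sum_{j=0}^2w_j(v)z^j$ if the $w_j$ are polynomials, the $w_{nj}$ are twice continuously differentiable, and, for some $C$,
\[
\max_{j,l\le2}\ \sup_{v\ge-1}\ (2+v)^{-C}|w_{nj}^{(l)}(v)-w_j^{(l)}(v)|\to0 .
\]
For such a polynomial $\phi$, let $\bar\phi(v)=\int\phi(v,z)\,G(\mathrm dz)$ and define
\begin{align*}
A_\phi(v,z)&=\phi(v,z)-\bar\phi(v)+\alpha\ind(\beta=0)\int_0^v\overline{\partial_z\phi}(w)\diff w,\\
K_\phi(y)&=\ind(\alpha=1,\beta=0)\,P\{\partial_z\phi(v,z)\,e^{v+z}\ind(v+z<y)\},\\
\GG\phi&=\CC[\ind(X>u)A_\phi(X-u,Z)-K_\phi(Y-u)].
\end{align*}
The map $\GG$ is linear and vanishes on constants.

\begin{lemma}[Moments of the pseudo-observations]\label{lem:mom}
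If $\phi_n$ is admissible with limit $\phi$, then $\sqrt k(\hat P_n-P_n)\phi_n=\GG\phi+\op(1)=\Op(1)$.
\end{lemma}

\begin{lemma}[Limit of the scores]\label{lem:clt}
Let $S_{nj}=\GG\varphi_j$. Then $(S_{n1},S_{n2})\dto\mathcal N_2(0,\Sigma)$, with $\Sigma$ as in Theorem~\ref{thm:main}, and $\Sigma_{22}>0$.
\end{lemma}

\begin{lemma}[The profile likelihood]\label{lem:prof}~
\begin{enumerate}[(a)]
\item Uniformly on $T_n$, we have $(p_n,q_n,r_n,p_n',q_n',r_n',\Lambda_n'')\to(\mu,0,\sigma,0,-\mu,-\sigma,2)$. The same holds in probability for the functions based on $\hat P_n$.
\item For every deterministic sequence $t=t(n)\in T_n$,
\[
\sqrt k(\hat q-q_n)(t)=\sigma S_{n1}+\op(1),\qquad \sqrt k(\hat\Lambda'-\Lambda_n')(t)=-2S_{n2}+\op(1),
\]
and $(\hat p-p_n)(t)$ and $(\hat r-r_n)(t)$ are $\Op(k^{-1/2})$.
\item We have $P_n\varphi_j=O(\omega(u))$ for $j=1,2$, and
\[
q_n(0)=\sigma P_n\varphi_1+o(\omega(u)),\qquad \Lambda_n'(0)=-2P_n\varphi_2+o(\omega(u)).
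\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Residuals]\label{lem:res}
Let $\zeta_i=f_{\hat t}(\hat V_i)\hat Z_i-\hat q(\hat t)g_{\hat t}(\hat V_i)$. The empirical law of $(\zeta_i)_{i\in J}$ converges weakly to $G$ in probability, together with its first four moments.
\end{lemma}

\appendix

\section{Proofs of the auxiliary lemmas}\label{app:A}

We first record some facts that are used repeatedly. We have $P_n\dto P$, and by Condition~\ref{cond}(ii) the function $(2+v)^C(1+z^4)$ is uniformly integrable under $P_n$ for large $n$. Given $X_1,\dots,X_n$, the variables $Z_i$ with $X_i>0$ are independent with laws $G_{X_i}$.

Let $J'=\{i:X_i>u\}$, and let $\Delta$ be the symmetric difference of $J$ and $J'$. One of these two sets contains the other. Since $|J'|$ is binomial with mean $k$, and the $k$th and $(k+1)$st largest $X_i$ are $u+\op(1)$,
\begin{equation}\label{eq:delta}
|\Delta|=\big||J'|-k\big|=\Op(\sqrt k),\qquad \max_{i\in\Delta}|V_i|=\op(1).
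\end{equation}
With probability tending to one, $J\cup J'$ is thus contained in $\{i:X_i>u-1\}$, a set of expected size $ek$. By union bounds, $\max V_i=\Op(\log k)$ and $\max|Z_i|=\Op(k^{1/(4+\delta)})$ on this set. Fix $\eta>0$ with $2/(4+\delta)<1/2-3\eta$. Each value of $d_i$ occurs at most twice, so
\begin{equation}\label{eq:max}
\max_{i\in J\cup J'}(2+V_i)^C(1+Z_i^2)=\op(k^{1/2-3\eta}),\qquad \sum_{i\in J\cup J'}d_i^{-1+2\eta}=\Op(k^{2\eta}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
In this proof, $\eta\in(0,1/2)$ is arbitrary. Let $U_i=H(W_i)$ and $\pi_i=R_i/(n+1)$. The order statistics of the $U_i$ are jointly distributed as $\Gamma_d/\Gamma_{n+1}$, $d\le n$, where the $\Gamma_d$ are partial sums of independent standard exponential variables. The H\'ajek--R\'enyi inequality \cite{HR55} gives
\[
\Prob\Big(\sup_d|\Gamma_d-d|/c_d>x\Big)\le x^{-2}\sum_dc_d^{-2}
\]
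for every positive non-decreasing sequence $c_d$. The sum is bounded, uniformly in $k$, for $c_d=d^{1/2+\eta}$ and for $c_d=k^{-1/2}d^{1/2-\eta}(d+k)^{1/2+\eta}$. Moreover, $\Gamma_{n+1}/(n+1)=1+\Op(n^{-1/2})$, and $\inf_d\Gamma_d/d>0$ almost surely. Apply these facts to the $U_i$ and to the $1-U_i$. With $M_i$ denoting the minimum in \eqref{eq:r1}, we obtain, uniformly in $i$,
\begin{equation}\label{eq:unif}
|\pi_i-U_i|\le\Op(1)\,M_id_i/n,\qquad 1/h(W_i)\le\Op(1)\,n/d_i .
\end{equation}
The derivative of $H^{-1}$ at $\pi$ is $1/\min(\pi,1-\pi)$. Between $U_i$ and $\pi_i$, it is bounded by $\Op(1)n/d_i$ and has Lipschitz constant $\Op(1)(n/d_i)^2$. This proves \eqref{eq:r1} and shows that
\[
\hat W_i-W_i=(\pi_i-U_i)/h(W_i)+\Op(1)M_i^2 .
\]
Relation \eqref{eq:r2} now follows from $(n+1)(\pi_i-U_i)=\sum_{j\ne i}\{\ind(W_j\le W_i)-U_i\}+1-2U_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:effect}]
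\emph{Step 1: reduction to a double sum.} Write $c_{ni}=c_n(V_i,Z_i)$. Conditioning on $X_1,\dots,X_n$ and using \eqref{eq:delta} gives $\sum_{i\in\Delta}c_{ni}^2=\Op(\sqrt k)$. By the Cauchy--Schwarz inequality, \eqref{eq:r1} and \eqref{eq:max}, replacing $J$ by $J'$ changes $L_n$ by $\Op(k^{-1/4+\eta})=\op(1)$. Let
\[
c_i^\circ=c_{ni}\ind\{X_i>u,\ |c_{ni}|\le k^{1/2-3\eta},\ h(W_i)\ge1/(nk)\}.
\]
The variable $h(W_i)$ is uniform on $(0,1/2)$. Together with \eqref{eq:max}, this shows that $c_i^\circ=c_{ni}$ for all $i\in J'$ with probability tending to one. Hence, by \eqref{eq:r2} and \eqref{eq:max},
\[
L_n=\frac{1}{\sqrt k(n+1)}\sum_{i\ne j}c_i^\circ\,\psi(W_i,W_j)+\op(1).
\]

\emph{Step 2: projection.} For an event $E$ determined by the first observation, define $\kappa_E(w)=\Exp[c_1^\circ\ind_E\,\psi(W_1,w)]$. Write $\kappa$ when $E$ is the whole space. For every $w$,
\[
\Exp\psi(w,W_2)=0,\qquad \Exp\psi(w,W_2)^2\le1/h(w).
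\]
Thus $c_i^\circ\psi(W_i,W_j)-\kappa(W_j)$ has conditional mean zero given either of the two observations. The second moment of its sum over $i\ne j$ is therefore at most $2n^2\Exp[(c_1^\circ)^2/h(W_1)]$. Splitting according to whether $h(W_1)>k/n$ or not, we get
\[
\Exp\frac{(c_1^\circ)^2}{h(W_1)}\le k^{1-6\eta}\Big(1+2\int_{1/(nk)}^{k/n}\frac{\mathrm dx}{x}\Big)=k^{1-6\eta}(1+4\log k)=o(k).
\]
Since $\Exp\kappa(W)=0$, it follows that
\begin{equation}\label{eq:projn}
L_n=\tfrac{n-1}{n+1}\,\CC[\kappa(W)]+\op(1).
\end{equation}

\emph{Step 3: a bound for truncation errors.} With $\gamma(w)=\Exp[c_1^\circ\ind_E\mid W_1=w]$, we have
\[
\kappa_E(w')=\int\gamma(w)\{\ind(w'\le w)-H(w)\}\diff w .
\]
So $\kappa_E$ is absolutely continuous with derivative $-\gamma$. The Poincar\'e inequality for the Laplace law \cite{BL97} states that $\Var f(W)\le4\Exp f'(W)^2$ for absolutely continuous $f$. Combining it with Jensen's inequality yields
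\begin{equation}\label{eq:poinc}
\Var\CC[\kappa_E(W)]\le\frac{4n}{k}\Exp\gamma(W)^2\le4\Exp[c_{n1}^2\ind_E\mid X_1>u].
\end{equation}

\emph{Step 4: proof of (b).} If $c=0$, then $P_nc_n^2\to0$, and the claim follows from \eqref{eq:projn} and \eqref{eq:poinc}. Now let $W=Y$, $\beta=0$ and $\alpha<a<1$, and put $E=\{|Y_1|\le au\}$. Since $Y_1=\alpha u+\alpha V_1+Z_1$, we have $\Prob(E^c\mid X_1>u)\to0$. By \eqref{eq:poinc}, the contribution of $\kappa_{E^c}$ is negligible. By Minkowski's integral inequality,
\[
\Var\CC[\kappa_E(Y)]\le\frac nk\big(\Exp[|c_1^\circ|\ind_E\,h(Y_1)^{-1/2}]\big)^2\le e^{-(1-a)u}(P_n|c_n|)^2\to0 .
\]

\emph{Step 5: proof of (a).} Here $W_1-u=V_1+\iota Z_1$, and $v+\iota z$ has no atoms under $P$. Hence $K$ is continuous. By Fubini's theorem, $\int|K(y)|e^{-y}\diff y\le P|c|$. Let $\|\cdot\|$ be the norm of $L_2(\R,e^{-y}\mathrm dy)$. We have
\begin{equation}\label{eq:dens}
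(n/k)\,h(u+y)\le e^{-y},\qquad\text{with equality for }y\ge-u.
\end{equation}
Therefore $\Var\CC[f(W-u)]\le\|f\|^2$ for every $f$, and this variance converges to $\|f\|^2$ if $f\in L_1\cap L_2$.

Fix $M>0$ and let $E_M=\{|W_1-u|\le M\}$. If $u>M$, then on $E_M$,
\[
\psi(W_1,u+y)=1-(n/k)\,e^{W_1-u}\ind(W_1-u<y).
\]
Up to an additive constant, $\kappa_{E_M}(u+y)$ thus equals $-K_{n,M}(y)$, where
\[
K_{n,M}(y)=\Exp[c_1^\circ\ind_{E_M}e^{W_1-u}\ind(W_1-u<y)\mid X_1>u].
\]
These functions are bounded uniformly in $n$ and vanish for $y\le-M$. They converge pointwise to $K_M$, which is defined like $K$ with the additional factor $\ind(|v+\iota z|\le M)$. Hence $\|K_{n,M}-K_M\|\to0$, and
\[
\CC[\kappa_{E_M}(W)]+\CC[K_M(W-u)]\to0\quad\text{in }L_2 .
\]
Let $\theta_M=4P\{c^2\ind(|v+\iota z|>M)\}$. Applying \eqref{eq:poinc} to $E_{M'}\setminus E_M$ and letting $n\to\infty$ gives $\|K_{M'}-K_M\|^2\le\theta_M$ for $M'>M$. By Fatou's lemma, $\|K-K_M\|^2\le\theta_M$; in particular, $\|K\|<\infty$. Applying \eqref{eq:poinc} to $E_M^c$ as well, we arrive at
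\[
\limsup_{n\to\infty}\Var\big\{\CC[\kappa(W)]+\CC[K(W-u)]\big\}\le4\theta_M .
\]
Let $M\to\infty$ and use \eqref{eq:projn}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Consider the map $(x,y)\mapsto\phi_n(x-u,(y-\alpha x)/x^\beta)$. Written in terms of $(v,z)$, with $x=u+v$, its partial derivatives are
\[
c_n^X=\partial_v\phi_n-(\alpha x^{-\beta}+\beta z/x)\,\partial_z\phi_n,\qquad c_n^Y=x^{-\beta}\partial_z\phi_n .
\]
They satisfy the assumptions of Lemma~\ref{lem:effect}, with limits
\[
c^X=\partial_v\phi-\alpha\ind(\beta=0)\partial_z\phi,\qquad c^Y=\ind(\beta=0)\partial_z\phi .
\]
Differentiation does not increase the degree in $z$, so the second partial derivatives are also bounded by $C(2+v)^C(1+z^2)$.

By \eqref{eq:r1}, $\max_i|\hat W_i-W_i|=\Op(1)$. On the segment from $(X_i,Y_i)$ to $(\hat X_i,\hat Y_i)$, and uniformly in $i\in J$, we thus have $2+v\le\Op(1)(2+V_i)$ and $|z|\le\Op(1)(1+|Z_i|)$. Also, $v\ge-1$ there with probability tending to one. By Taylor's formula, \eqref{eq:r1} and \eqref{eq:max},
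\begin{equation}\label{eq:taylor}
\sqrt k\,\hat P_n\phi_n=k^{-1/2}\sum_{i\in J}\phi_n(V_i,Z_i)+L_n^X+L_n^Y+\op(1),
\end{equation}
where $L_n^W$ is the statistic of Lemma~\ref{lem:effect} with weight $c_n^W$.

Taking the conditional mean and variance given $X_1,\dots,X_n$, and using \eqref{eq:delta}, we find that $\sum_{i\in\Delta}\phi_n(V_i,Z_i)=|\Delta|\bar\phi(0)+\op(\sqrt k)$. Since also $P_n(\phi_n-\phi)^2\to0$,
\begin{equation}\label{eq:oracle}
k^{-1/2}\sum_{i\in J}\phi_n(V_i,Z_i)-\sqrt kP_n\phi_n=\CC\big[\ind(X>u)\{\phi(X-u,Z)-\bar\phi(0)\}\big]+\op(1).
\end{equation}
By Lemma~\ref{lem:effect}(a), $L_n^X=-\CC[K(X-u)]+\op(1)$, where $K(v)=0$ for $v\le0$ and
\[
K(v)=\bar\phi(v)-\bar\phi(0)-\alpha\ind(\beta=0)\int_0^v\overline{\partial_z\phi}(w)\diff w,\qquad v>0 .
\]
By Lemma~\ref{lem:effect}(a) or (b), $L_n^Y=-\CC[K_\phi(Y-u)]+\op(1)$. Adding the three contributions gives $\GG\phi$, whose variance is at most $2P_nA_\phi^2+2\|K_\phi\|^2=O(1)$.
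\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Write $A_j=A_{\varphi_j}$ and $K_j=K_{\varphi_j}$, and let $\chi(v)=(v^2/2-v)\ind(v>0)$. Then
\[
A_1=\varphi_1+\alpha\sigma^{-1}\ind(\beta=0)\chi,\qquad A_2=\varphi_2 .
\]
In case (c), $K_j(y)=\sigma^{-1}\int\eps(z')^{j-1}e^{z'}\chi(y-z')\,G(\mathrm dz')$. In the other cases, $K_j=0$.

The Lindeberg condition follows from the uniform integrability of $A_j^2$ under $P_n$, from $\|K_j\|<\infty$ and from \eqref{eq:dens}. The means of the uncentred summands are $O(k/n)$, so centring does not affect the limit covariance. In case (c), \eqref{eq:dens} shows that the law of $v+z$ under $P_n$ is dominated by $e^{-y}\mathrm dy$. The same is then true under $P$, and $K_j(v+z)^2$ is uniformly integrable under $P_n$. We obtain a centred normal limit with
\begin{equation}\label{eq:cov}
\Sigma_{ij}=P(A_iA_j)-P\{A_iK_j(v+z)\}-P\{A_jK_i(v+z)\}+\int K_i(y)K_j(y)e^{-y}\diff y .
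\end{equation}
We have $P(\varphi_i\varphi_j)=\Sigma^\circ_{ij}$, $P(\varphi_j\chi)=0$, $P\chi=0$, $P(v\chi)=1$ and $P\chi^2=2$. This gives (a) and (b). Distinguishing $z\ge z'$ from $z<z'$, the same moments give
\begin{align*}
e^{z'}\int_0^\infty(v-1)\chi(v+z-z')e^{-v}\diff v&=e^{z\wedge z'}\{1+(z-z')_+\},\\
e^{z'}\int_0^\infty\chi(v)\chi(v+z-z')e^{-v}\diff v&=e^{z\wedge z'}\{2+|z-z'|\}.
\end{align*}
The second expression also equals $e^{z+z'}\int\chi(y-z)\chi(y-z')e^{-y}\diff y$. Substituting into \eqref{eq:cov} yields (c).

In cases (a) and (b), $\Sigma_{22}=\Var(\eps^2)/4>0$. In case (c), the domination noted above implies $\Sigma_{22}\ge P\{\varphi_2-K_2(v+z)\}^2$. If this were zero, then by continuity $K_2(v+z)=(v-1)\{\eps(z)^2-1\}/2$ for all $v>0$ and $G$-almost all $z$. Dividing by $v$ and letting $v\to\infty$ would show that $\eps^2$ is almost surely constant. This contradicts Condition~\ref{cond}(i).
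\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prof}]
Let $\mathbf f_{n,t}$ be the vector of all products of at most two functions taken from
\[
\lambda,\qquad z\,\partial_t^jf_t,\qquad\partial_t^jg_t\qquad(j=0,1,2).
\]
Each of $p(t),q(t),r(t)$, their first derivatives, $\Lambda'(t)$ and $\Lambda''(t)$ has the form $\Psi(\Pi\mathbf f_{n,t})$. The function $\Psi$ does not depend on $n$, $t$ or $\Pi$, and it is smooth wherever $\Var_\Pi(g_t)>0$ and $r(t)>0$. We have
\[
\partial_t^jf_t=(-\lambda)^j(1+v/u)^{\beta-b},\qquad \partial_t^jg_t=\int_0^{\lambda(v)}(-w)^je^{(1-b)w/u}\diff w .
\]
Since $b$ ranges over a compact set, $\mathbf f_{n,t}-\mathbf f$ and its first two derivatives in $v$ are bounded by $Cu^{-1}(2+v)^C(1+z^2)$, uniformly in $t\in T_n$. Here $\mathbf f$ is the vector of polynomials obtained at $t=0$ from the limiting functions
\[
\lambda(v)=v,\qquad f_t(v)=e^{-tv},\qquad g_t(v)=(1-e^{-tv})/t .
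\]
In particular, the entries of $\mathbf f_{n,t}$ are admissible along every sequence $t\in T_n$.

(a) By the preceding bound and Lemma~\ref{lem:mom} applied to polynomials, $P_n\mathbf f_{n,t}\to P\mathbf f$ and $\hat P_n\mathbf f_{n,t}\pto P\mathbf f$, uniformly on $T_n$. It remains to evaluate the limits, which we do with the limiting functions and $\Pi=P$. In that case $f_tz=\mu-\mu tg_t+\sigma e^{-tv}\eps(z)$, and the last term is orthogonal to all functions of $v$. Thus, for $t$ near zero,
\[
p(t)=\mu,\quad q(t)=-\mu t,\quad r(t)^2=\frac{\sigma^2}{1+2t},\quad\Lambda(t)=\log\sigma+t-\tfrac12\log(1+2t).
\]
Differentiating at $t=0$ gives the stated values.

(b) By the mean value theorem and Lemma~\ref{lem:mom},
\[
\sqrt k\{\Psi(\hat P_n\mathbf f_{n,t})-\Psi(P_n\mathbf f_{n,t})\}=\GG\{\nabla\Psi(P\mathbf f)\cdot\mathbf f\}+\op(1).
\]
Up to a constant, $\nabla\Psi(P\mathbf f)\cdot\mathbf f$ is the influence function at $P$ of the functional $\Pi\mapsto\Psi(\Pi\mathbf f)$. For $q$, this functional is $\Cov_\Pi(z,v)/\Var_\Pi(v)$, with influence function $\sigma\varphi_1$.

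For $\Lambda'$, let $\varrho=z-p-qv$ be the least squares residual under $\Pi$. Using $\Pi\varrho=\Pi(v\varrho)=0$, the functional can be written as
\[
\Pi v+\frac{\Pi\{\varrho\,(-vz+qv^2/2)\}}{r^2}=-\frac{\Cov_\Pi(v,\varrho^2)+q\,\Pi(v^2\varrho)/2}{r^2}.
\]
Both factors of $q\,\Pi(v^2\varrho)$ vanish at $P$, so this product has no first order contribution. The covariance vanishes at $P$, and so do its partial derivatives in $p$ and $q$, because $\varrho=\sigma\eps(z)$ is then centred and independent of $v$. Hence the influence function is $-(v-1)\{\eps(z)^2-1\}=-2\varphi_2$.

(c) Let $P_n^\otimes$ be the product of the two marginal laws of $P_n$. Under a product law, $q(0)=0$ and $\Lambda'(0)=\Pi\lambda-\Pi\{(z-\Pi z)\lambda z\}/\Var_\Pi(z)=0$, for every $n$. Moreover,
\[
(P_n-P_n^\otimes)\{w(v)z^j\}=\Cov\{w(V),m_j(u+V)\}.
\]
By the Cauchy--Schwarz inequality, $(P_n-P_n^\otimes)\mathbf f=O(\omega(u))$ and $(P_n-P_n^\otimes)(\mathbf f_{n,0}-\mathbf f)=o(\omega(u))$. The claim follows from the mean value theorem, the gradients computed in (b), and $P_n^\otimes\varphi_j=0$.
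\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Given $X_1,\dots,X_n$, the $Z_i$ with $i\in J$ are independent. Their laws tend to $G$ uniformly in $i$ and have bounded moments of order $4+\delta$. By the weak law of large numbers, the assertion holds with $Z_i$ in place of $\zeta_i$. It therefore suffices to show that $k^{-1}\sum_{i\in J}|\zeta_i-Z_i|^4\pto0$.

By the bounds preceding \eqref{eq:taylor},
\[
|\hat Z_i-Z_i|\le\Op(1)(1+|Z_i|)(|\hat X_i-X_i|+|\hat Y_i-Y_i|).
\]
Since $\eta<1/4$, \eqref{eq:r1} gives $\sum_i|\hat W_i-W_i|^4=\Op(1)$. Together with \eqref{eq:max}, this shows that $\sum_{i\in J}|\hat Z_i-Z_i|^4=\op(k)$. Next, $\hat q(\hat t)\pto0$ and $|f_t(v)-1|\le Cu^{-1}(2+v)^C$. Hence $|\zeta_i-\hat Z_i|\le\op(1)(2+V_i)^C(1+|Z_i|)$, uniformly in $i\in J$. The average over $J$ of $(2+V_i)^{4C}(1+|Z_i|)^4$ is $\Op(1)$, which completes the proof.
\end{proof}

\section{Additional proofs}\label{app:B}

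\begin{proof}[Proof of Theorem~\ref{thm:gpd}]
We first check that \eqref{eq:r1} remains valid. Only the $k$ largest observations $W_i^\circ$ of a margin are affected. For these, put $v_i=W_i-u$. With probability tending to one $v_i\ge-1$, and $e^{v_i}\le\Op(1)k/d_i$ by \eqref{eq:unif}. The new pseudo-observation is $u+\hat v_i+O(1/k)$, where $\hat v_i$ solves $D_{\hat\xi}(\hat v_i)=(W_i^\circ-\hat l)/\hat\varsigma$.

Choose $\eta'>0$ with $\xi_+-\xi+\eta'<1/2$. Since $(\hat\xi-\xi)\log k\pto0$, assumption \eqref{eq:gpdcond} gives, uniformly in $i$,
\[
(W_i^\circ-\hat l)/\hat\varsigma=D_{\hat\xi}(v_i)+\Op(k^{-1/2})\,e^{(\xi_++\eta')v_i}.
\]
On $[v_i-1,v_i+1]$, the derivative of $D_{\hat\xi}$ is at least $e^{\xi v_i}/C$ with probability tending to one. The error term divided by this bound is $\op(1)$ uniformly in $i$. Hence $\hat v_i$ exists, and
\[
|\hat v_i-v_i|\le\Op(k^{-1/2})e^{v_i/2}=\Op(d_i^{-1/2}).
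\]
This implies \eqref{eq:r1}. The proofs of \eqref{eq:taylor} and \eqref{eq:oracle} do not use \eqref{eq:r2}, so both relations continue to hold.

Take $\nu\in(2,2+\delta/2)$, with conjugate exponent $\nu'$, and take $\eta$ so small that $(1/2+\eta)\nu'<1$. Then $\sum_{i\in J}(1+k/d_i)^{(1/2+\eta)\nu'}=O(k)$. For arbitrary weights $c_i$, H\"older's inequality and \eqref{eq:r1} therefore give
\begin{equation}\label{eq:holder}
k^{-1/2}\sum_{i\in J}|c_i||\hat W_i-W_i|\le\Op(1)\Big(\frac1k\sum_{i\in J}|c_i|^\nu\Big)^{1/\nu}.
\end{equation}
Thus $L_n^X=\Op(1)$, and the weight $c_n^X$ may be replaced by its limit $\partial_v\phi$. Since $\beta>0$, we also get $L_n^Y=\op(1)$. In particular, $\sqrt k(\hat P_n-P_n)\phi_n=\Op(1)$ for every admissible sequence.

Now suppose that the limit $\phi$ is $\varphi_j$ plus a constant. Then $\partial_v\phi$ is a function of $z$ with mean zero under $G$. Its conditional means under $G_{X_i}$ tend to zero uniformly in $i\in J$, and they contribute $\op(1)$ to $L_n^X$ by \eqref{eq:holder}. The differences $\hat X_i-X_i$ depend only on the first margin. The conditionally centred part of $L_n^X$ therefore has conditional variance at most $Ck^{-1}\sum_{i\in J}(\hat X_i-X_i)^2=\op(1)$. Hence $\sqrt k(\hat P_n-P_n)\phi_n=S_{nj}+\op(1)$.

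These are the only consequences of Lemma~\ref{lem:mom} that are needed for Lemma~\ref{lem:prof}. The remaining proofs apply without change.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $Z_*$ have density $\cos^2(\pi z/2)$ on $[-1,1]$. For $c_0\in(0,1-\beta)$, consider the three pairs $(q,t)=(0,0)$, $(c_0\tau_n,0)$ and $(0,c_0\tau_n)$. Let $X$ be standard Laplace and, given $X=x=u+v>u$, let
\[
Y=x^\beta\{qg_0(v)+e^{t\lambda(v)}Z_*\}.
\]
In each of the three cases, the model holds exactly above $u$, with $a=u^\beta q/(1-\beta)$ and $b=\beta+ut$.

For large $n$, we have $|Y|\le Cx^\beta(x/u)^{1-\beta}\le x/2$, and the conditional density of $Y$ is at most one. The contribution $\gamma_{q,t}$ of the event $\{X>u\}$ to the density of $Y$ thus satisfies
\[
\gamma_{q,t}(y)\le\tfrac12e^{-\max(u,2|y|)}\le e^{-u/2}h(y)\le h(y)/2 .
\]
On $\{X\le u\}$, draw $Y$ from the density $(h-\gamma_{q,t})/(1-k/n)$. This defines three members of $\mathcal P_n$.

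The square root of the density of $Z_*$ is Lipschitz continuous and has compact support. Also, $0\le g_0(v)\le v$ and $0\le\lambda(v)\le v$. Hence the squared Hellinger distance between the conditional laws for $(q,t)$ and $(0,0)$ at $x=u+v$ is at most $C(q^2+t^2)v^2$. The region $\{X>u\}$ therefore contributes at most $Cc_0^2\tau_n^2k/n\le Cc_0^2/n$ to the squared Hellinger distance between the joint laws.

The region $\{X\le u\}$ contributes
\[
\int\big\{(h-\gamma_{q,t})^{1/2}-(h-\gamma_{0,0})^{1/2}\big\}^2\diff y\le\int\big(\gamma_{q,t}^{1/2}-\gamma_{0,0}^{1/2}\big)^2\diff y ,
\]
where we used $\gamma_{q,t}\le h/2$. The right-hand side is at most the first contribution, because taking margins does not increase the Hellinger distance. For small $c_0$, the laws of the samples are thus within total variation distance $1/2$ of each other. By Le Cam's two-point bound \cite[Section 2.4]{Tsy09}, every estimator errs by at least half the distance between the two parameter values with probability at least $1/4$ under one of the two laws. This proves the proposition with $c=c_0/2$.
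\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BB18} B.~Berghaus and A.~B\"ucher (2018). Weak convergence of a pseudo maximum likelihood estimator for the extremal index. \emph{Ann. Statist.} 46, 2307--2335.

\bibitem{BKS20} C.~Bilayi-Biakana, R.~Kulik and P.~Soulier (2020). Statistical inference for heavy tailed series with extremal independence. \emph{Extremes} 23, 1--33.

\bibitem{BL97} S.~Bobkov and M.~Ledoux (1997). Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields} 107, 383--400.

\bibitem{BJ20} A.~B\"ucher and T.~Jennessen (2020). Method of moments estimators for the extremal index of a stationary time series. \emph{Electron. J. Stat.} 14, 3103--3156.

\bibitem{CPR25} D.~L.~Carl, S.~A.~Padoan and S.~Rizzelli (2025). Asymptotic theory for the likelihood-based block maxima method in time series. arXiv:2506.17448.

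\bibitem{CS58} H.~Chernoff and I.~R.~Savage (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. \emph{Ann. Math. Statist.} 29, 972--994.

\bibitem{DR11} B.~Das and S.~I.~Resnick (2011). Detecting a conditional extreme value model. \emph{Extremes} 14, 29--61.

\bibitem{dHF06} L.~de Haan and A.~Ferreira (2006). \emph{Extreme Value Theory: An Introduction}. Springer, New York.

\bibitem{FS12} A.-L.~Foug\`eres and P.~Soulier (2012). Estimation of conditional laws given an extreme component. \emph{Extremes} 15, 1--34.

\bibitem{GGR95} C.~Genest, K.~Ghoudi and L.-P.~Rivest (1995). A semiparametric estimation procedure of dependence parameters in multivariate families of distributions. \emph{Biometrika} 82, 543--552.

\bibitem{HR55} J.~H\'ajek and A.~R\'enyi (1955). Generalization of an inequality of Kolmogorov. \emph{Acta Math. Acad. Sci. Hungar.} 6, 281--283.

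\bibitem{HR07} J.~E.~Heffernan and S.~I.~Resnick (2007). Limit laws for random vectors with an extreme component. \emph{Ann. Appl. Probab.} 17, 537--571.

\bibitem{HT04} J.~E.~Heffernan and J.~A.~Tawn (2004). A conditional approach for multivariate extreme values (with discussion). \emph{J. R. Stat. Soc. Ser. B} 66, 497--546.

\bibitem{KPT13} C.~Keef, I.~Papastathopoulos and J.~A.~Tawn (2013). Estimation of the conditional distribution of a multivariate variable given that one of its components is large: additional constraints for the Heffernan and Tawn model. \emph{J. Multivariate Anal.} 115, 396--404.

\bibitem{LTD21} T.~Lugrin, J.~A.~Tawn and A.~C.~Davison (2021). Sub-asymptotic motivation for new conditional multivariate extreme models. \emph{Stat} 10, e401.

\bibitem{Phi07} P.~C.~B.~Phillips (2007). Regression with slowly varying regressors and nonlinear trends. \emph{Econometric Theory} 23, 557--614.

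\bibitem{RZ14} S.~I.~Resnick and D.~Zeber (2014). Transition kernels and the conditional extreme value model. \emph{Extremes} 17, 263--287.

\bibitem{Tsy09} A.~B.~Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

\bibitem{WT22} J.~L.~Wadsworth and J.~A.~Tawn (2022). Higher-dimensional spatial extremes via single-site conditioning. \emph{Spatial Statistics} 51, 100677.

\end{thebibliography}

\end{document}
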